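\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Sibuya random walks and the last collision of the Bolthausen--Sznitman coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Pa}[1]{\mathbb{P}_{\alpha}\left(#1\right)}
\newcommand{\convdistn}{\stackrel{d}{\rightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Goldschmidt and Martin's joint limit theorem
for the number and the mass of the blocks in the last collision of the
Bolthausen--Sznitman coalescent. For every sample size, the joint law is
a single integral of a first-passage probability for a random walk, and
the limit follows by comparing a sum of finitely many steps with their
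maximum. The argument starts from the collision rates and uses only
calculus and elementary Markov chain theory. The limiting transition
probabilities of the time-reversed block-counting chain follow in a few
more lines.
\end{abstract}

\section{Introduction}

The Bolthausen--Sznitman coalescent on $[n]=\{1,\dots,n\}$ is a Markov
chain $(\Pi^{[n]}(t),t\geq0)$ on the partitions of $[n]$, started from
the partition into singletons. While it has $b$ blocks, each collection
of $k$ of them merges into one at rate
\begin{equation}\label{eqn:rates}
\lambda_{b,k}=\frac{(k-2)!\,(b-k)!}{(b-1)!},\qquad 2\leq k\leq b.
\end{equation}
The total rate of collisions is then $\sum_{k=2}^b b/(k(k-1))=b-1$, and
the chain is eventually absorbed in the partition with one block.

The process originates in the work of Bolthausen and Sznitman~\cite{BS}
on spin glasses, and was developed further by Pitman~\cite{Pitman99}.
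Goldschmidt and Martin~\cite{GM} found the joint limit law of two
features of its last collision: the number of blocks taking part, and
the mass lying outside the block containing $1$. They construct the
coalescent by cutting a random recursive tree, grow the tree in
continuous time, and control a thinned Yule process at a random index and
a random time. A separate argument, based on recurrences and a Tauberian
theorem, gives their result on the time-reversed chain.

Other proofs have since been given for each of the two marginals. The
number of blocks was treated by M\"ohle~\cite{Mohle} using generating
functions, by H\'enard~\cite{Henard} using the fixation line, and by
Kersting, Schweinsberg and Wakolbinger~\cite{KSW} for more general
coalescents. Freund and Siri-J\'egousse~\cite{FS} obtained exact formulae
for the law of the mass and, following a remark in~\cite{GM}, derived its
limit from the tree construction and a functional central limit theorem
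for random permutations. We know of no proof of the joint limit other
than the original one.

In this paper, we obtain the joint limit from an exact formula. At time
$t$, the blocks not containing $1$ can be described by the steps which a
certain random walk takes before it passes level $n-1$. Integrating over
$t$ gives the law of the last collision. At the times that matter, the
steps are so spread out that their sum may be replaced by their maximum,
and the integral can be estimated directly. The Yule process enters only
when we recognise the answer.

The fixed-time description is known, and we give its sources in
Section~\ref{sec:rep}; we prove it in full, so that the paper is
self-contained. Integration over time is also a familiar device, used for
hitting probabilities in \cite{MP,KP,KM} and for branch lengths
in~\cite{KSJW}. Our contribution is to combine the two in the
first-passage formula~(\ref{eqn:exact}), and to read the joint limit from
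it.

\section{Sibuya random walks}

\subsection{The step distribution}

Let $0<\alpha\leq1$. In a sequence of independent trials, suppose that
the $i$th succeeds with probability $\alpha/i$, and let $\xi$ be the
index of the first success. Its law is the Sibuya
distribution~\cite{Sibuya}: for integers $j\geq1$,
\begin{equation}\label{eqn:sibuya}
\Pa{\xi>j}=\prod_{i=1}^{j}\Bigl(1-\frac{\alpha}{i}\Bigr),\qquad
\Pa{\xi=j}=\frac{\alpha}{j}\,\Pa{\xi\geq j}.
\end{equation}
Bernoulli's inequality gives
$(1-1/i)^{\alpha}\leq1-\alpha/i\leq(1+1/i)^{-\alpha}$. We multiply the
lower bounds over $2\leq i\leq\lfloor y\rfloor$ and the upper bounds over
$1\leq i\leq\lfloor y\rfloor$. Both products telescope, and so
\begin{equation}\label{eqn:tail}
(1-\alpha)\,y^{-\alpha}\leq\Pa{\xi>y}\leq y^{-\alpha}
\qquad\text{for all real } y\geq1.
\end{equation}
Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$ and let
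$S_m=\xi_1+\dots+\xi_m$. We also write
\[
w_j=j!\,\Pa{\xi=j}=\alpha(1-\alpha)(2-\alpha)\cdots(j-1-\alpha),
\]
so that, by the binomial theorem,
$\sum_{j\geq1}w_jz^j/j!=1-(1-z)^{\alpha}$ for $|z|<1$.

\subsection{The representation}\label{sec:rep}

Throughout this subsection, $\alpha=e^{-t}$.

\begin{prop}[Bolthausen and Sznitman]\label{prop:marginal}
If $\pi$ is a partition of $[n]$ with block sizes $n_1,\dots,n_b$, then
\begin{equation}\label{eqn:marginal}
\Prob{\Pi^{[n]}(t)=\pi}=\frac{(b-1)!}{\alpha\,(n-1)!}\prod_{i=1}^b w_{n_i}.
\end{equation}
\end{prop}

\begin{proof}
The function $\phi=1-(1-z)^{e^{-t}}$ satisfies
\[
\frac{\partial\phi}{\partial t}
=(1-z)\log(1-z)\,\frac{\partial\phi}{\partial z}
=\Bigl(-z+\sum_{k\geq2}\frac{z^k}{k(k-1)}\Bigr)\frac{\partial\phi}{\partial z}.
\]
Comparing coefficients of $z^j/j!$, we get
\begin{equation}\label{eqn:w}
\frac{dw_j}{dt}=-jw_j+\sum_{k=2}^{j}\binom{j}{k}(k-2)!\,w_{j-k+1}.
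\end{equation}
Denote the right-hand side of (\ref{eqn:marginal}) by
$p_t(n_1,\dots,n_b)$. Since $1/\alpha=e^t$ and
$(k-2)!/(n-1)!=\lambda_{n,k}/(n-k)!$, the product rule gives
\begin{align*}
\frac{d}{dt}\,p_t(n_1,\dots,n_b)={}&-(n-1)\,p_t(n_1,\dots,n_b)\\
&+\sum_{i=1}^b\sum_{k=2}^{n_i}\binom{n_i}{k}\lambda_{n,k}\,
p_t(n_1,\dots,n_i-k+1,\dots,n_b).
\end{align*}
This is the backward equation of the coalescent. Indeed, the first
collision occurs at rate $n-1$. If $\pi$ is still to be reached, this
collision must merge some $k$ singletons from one block of $\pi$, after
which the remaining blocks coalesce like the singletons of $[n-k+1]$.

We conclude by induction on $n$, the double sum being empty when $n=1$.
If (\ref{eqn:marginal}) holds for all smaller values of $n$, then its two
sides solve the same first-order linear differential equation. They also
agree at $t=0$, where $w_1=1$ and $w_j=0$ for $j\geq2$.
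\end{proof}

\begin{prop}\label{prop:walk}
Let $m\geq1$ and $1\leq k\leq n-1$. The probability that $\Pi^{[n]}(t)$
has exactly $m$ blocks not containing $1$, and that their total size is
$k$, equals $\Pa{S_m=k,\ S_{m+1}\geq n}$.
\end{prop}

\begin{proof}
Put $r=n-k$. There are $(n-1)!/((r-1)!\,k_1!\cdots k_m!)$ ordered lists
of disjoint subsets of $\{2,\dots,n\}$ with sizes $k_1,\dots,k_m\geq1$
adding up to $k$. Each partition in question arises from $m!$ such lists.
By (\ref{eqn:marginal}), the required probability is therefore
\[
\frac1{m!}\sum_{k_1+\dots+k_m=k}\frac{(n-1)!}{(r-1)!\,k_1!\cdots k_m!}
\cdot\frac{m!\,w_r\,w_{k_1}\cdots w_{k_m}}{\alpha\,(n-1)!}
=\Pa{S_m=k}\frac{w_r}{\alpha\,(r-1)!}.
\]
By (\ref{eqn:sibuya}), the last factor is $\Pa{\xi_{m+1}\geq n-k}$.
\end{proof}

\emph{Remark.} Formula (\ref{eqn:marginal}) is contained in
Proposition~1.4 of~\cite{BS}. Other proofs include one due to
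Schweinsberg, recorded in~\cite{GM}, and a spectral one by Kukla and
Pitters~\cite{KP}, who decompose over the first collision as we do.
Equation (\ref{eqn:w}) is the forward equation of H\'enard's fixation
line \cite{Henard,KM}. Proposition~\ref{prop:walk} is a form of the known
description of these partitions by renewal processes and regenerative
sets; see Pitman~\cite{Pitman97}, Marchal~\cite{Marchal} and Gnedin and
Pitman~\cite{GP}.

\section{The last collision}

\subsection{Main results}

For $n\geq2$, consider the partition of $[n]$ immediately before
absorption. Write $B_n$ for its number of blocks and $M_n$ for the number
of integers outside the block containing $1$. The following is
Theorem~3.1 of~\cite{GM}.

\begin{thm}[Goldschmidt and Martin]\label{thm:main}
Let $U$ be uniform on $[0,1]$, let $E$ be exponential with mean $1$ and
let $Y$ be a Yule process of rate $1$ with $Y(0)=1$, all three
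independent. Then, as $n\to\infty$,
\[
\left(\frac{\log M_n}{\log n},\,B_n\right)\convdistn\bigl(U,\,1+Y(UE)\bigr).
\]
\end{thm}

We will prove this in Section~\ref{sec:mainpf}, starting from the exact
law of $(M_n,B_n)$.

\begin{prop}\label{prop:exact}
For $m\geq1$ and $1\leq k\leq n-1$,
\begin{equation}\label{eqn:exact}
\Prob{M_n=k,\ B_n=m+1}
=\frac1m\int_0^1\Pa{S_m=k,\ S_{m+1}\geq n}\frac{d\alpha}{\alpha}.
\end{equation}
\end{prop}

\begin{proof}
From a partition $\pi$ with $m+1$ blocks, absorption occurs at rate
$\lambda_{m+1,m+1}=1/m$. So the probability of being absorbed from $\pi$
is $\frac1m\int_0^\infty\Prob{\Pi^{[n]}(t)=\pi}dt$. Now sum over $\pi$
using Proposition~\ref{prop:walk}, and substitute $\alpha=e^{-t}$.
\end{proof}

The limit law has a similar form. Since
$\Prob{Y(s)=m}=e^{-s}(1-e^{-s})^{m-1}$, we have, for $0\leq u\leq1$,
\begin{align}
\Prob{U\leq u,\ Y(UE)=m}
&=\int_0^\infty e^{-x}\int_0^u e^{-vx}(1-e^{-vx})^{m-1}\,dv\,dx\notag\\
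&=\frac1m\int_0^\infty(1-e^{-ux})^m\,e^{-x}\,\frac{dx}{x}.\label{eqn:limit}
\end{align}
In particular, we recover the explicit distribution found in~\cite{GM}.

\begin{cor}\label{cor:blocks}
For $m\geq1$, we have $\Prob{B_n=m+1}\to c_m/m$, where
\[
c_m=\sum_{k=1}^m\binom mk(-1)^{k+1}\log(k+1)>0.
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} and take $u=1$ in (\ref{eqn:limit}). The
integral is positive. To evaluate it, expand
$(1-e^{-x})^m=\sum_{k=1}^m\binom mk(-1)^{k+1}(1-e^{-kx})$ and use
Frullani's integral
$\int_0^\infty(e^{-x}-e^{-(k+1)x})\,dx/x=\log(k+1)$.
\end{proof}

\subsection{The coalescent in reversed time}

Let $X$ be the sequence of values taken by the number of blocks, starting
from $n$. By (\ref{eqn:rates}), it is a Markov chain with transition
probabilities
\[
p_{m,l}=\frac{m}{(m-1)(m-l)(m-l+1)},\qquad 1\leq l<m.
\]
The other limit theorem of~\cite{GM}, Theorem~3.5 there, describes this
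chain when it is read backwards from $1$.

\begin{thm}[Goldschmidt and Martin]\label{thm:reverse}
For $m>l\geq1$, the probability that $X$ jumps from $m$ to $l$, given
that it visits $l$, converges as $n\to\infty$ to
\[
\hat p_{l,m}=
\begin{cases}
\dfrac{c_{m-1}}{m-1}&\text{if $l=1$,}\\[3mm]
\dfrac{m}{(l-1)(m-l)(m-l+1)}\,\dfrac{c_{m-1}}{c_{l-1}}&\text{if $l\geq2$.}
\end{cases}
\]
Moreover, $\sum_{m>l}\hat p_{l,m}=1$ for every $l$.
\end{thm}

We deduce this from Corollary~\ref{cor:blocks} in
Section~\ref{sec:revpf}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainpf}

Fix $m\geq1$ and $0<u<1$, and take $n\geq4$ so large that $n^u<n/2$.
Summing (\ref{eqn:exact}) over $k\leq n^u$ and substituting
$\alpha=x/\log n$ gives
\begin{equation}\label{eqn:scaled}
\Prob{M_n\leq n^u,\ B_n=m+1}=\frac1m\int_0^{\log n}g_n(x)\,\frac{dx}{x},
\end{equation}
where $g_n(x)=\Pa{S_m\leq n^u,\ S_{m+1}\geq n}$.

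The event defining $g_n$ occurs if $\xi_1,\dots,\xi_m\leq n^u/m$ and
$\xi_{m+1}>n$. Conversely, it forces $\xi_1,\dots,\xi_m\leq n^u$ and
$\xi_{m+1}>n/2$. Hence
\begin{equation}\label{eqn:sandwich}
\Pa{\xi\leq n^u/m}^m\,\Pa{\xi>n}\ \leq\ g_n(x)\ \leq\
\Pa{\xi\leq n^u}^m\,\Pa{\xi>n/2}.
\end{equation}
For fixed $x,c,v>0$, (\ref{eqn:tail}) shows that
$\Pa{\xi>cn^v}\to e^{-vx}$ as $n\to\infty$. So both bounds in
(\ref{eqn:sandwich}) tend to $(1-e^{-ux})^me^{-x}$. The same two
inequalities also give, for all $0<x\leq\log n$,
\[
g_n(x)\leq\Pa{\xi\leq n}\Pa{\xi>\sqrt n}
\leq\bigl(1-(1-\alpha)e^{-x}\bigr)e^{-x/2}\leq2xe^{-x/2},
\]
since $1-(1-\alpha)e^{-x}\leq x+\alpha\leq2x$. Dominated convergence
therefore applies to (\ref{eqn:scaled}), and by (\ref{eqn:limit}),
\[
\Prob{\frac{\log M_n}{\log n}\leq u,\ B_n=m+1}\ \longrightarrow\
\Prob{U\leq u,\ Y(UE)=m}.
\]
This holds for all $m\geq1$ and $0<u<1$, and the limit is a probability
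distribution with $0<U<1$ almost surely. Convergence in distribution
follows. \hfill$\Box$

\medskip
\emph{Remark.} If $A_n$ is the time of the last collision, then the
variable $x$ in (\ref{eqn:scaled}) is the value of $e^{-A_n}\log n$.
Restricting the integrals in (\ref{eqn:limit}) and (\ref{eqn:scaled}) to
$x\leq y$, for each $y>0$, the same proof shows that
\[
\left(\frac{\log M_n}{\log n},\,B_n,\,A_n-\log\log n\right)
\convdistn\bigl(U,\,1+Y(UE),\,-\log E\bigr).
\]
This includes the limit law for $A_n$ in Proposition~3.4 of~\cite{GM}.

\subsection{Proof of Theorem~\ref{thm:reverse}}\label{sec:revpf}

Let $h_n(m)$ be the probability that $X$ visits $m$. Then $h_n(1)=1$
and, for $m\geq2$, the Markov property gives
$\Prob{B_n=m}=h_n(m)p_{m,1}=h_n(m)/(m-1)^2$. By
Corollary~\ref{cor:blocks}, $h_n(m)\to h(m)>0$, where $h(1)=1$ and
$h(m)=(m-1)c_{m-1}$ for $m\geq2$. The conditional probability in the
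theorem is
\[
\frac{h_n(m)\,p_{m,l}}{h_n(l)}\ \longrightarrow\
\frac{h(m)\,p_{m,l}}{h(l)}=\hat p_{l,m}.
\]
Finally, $h_n(l)=\sum_{m>l}h_n(m)p_{m,l}$ for $n>l$. Since $h_n\leq1$
and $\sum_{m>l}p_{m,l}<\infty$, we may let $n\to\infty$ in this sum, and
obtain $\sum_{m>l}\hat p_{l,m}=1$. \hfill$\Box$

\end{document}
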